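# Optimal bounds for the comparison of statistical ensembles of noninteracting fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fermi function describes a system with a fixed number of particles only approximately. We determine how large the error can be. For every spectrum, particle number and temperature, the canonical and the grand canonical one-particle density matrices of noninteracting fermions differ in trace norm by at most $\kappa=\max_{x>0}x[1-I_1(x)/I_0(x)]\approx0.609$, where $I_0$ and $I_1$ are modified Bessel functions. A single occupation number deviates from the Fermi function $f$ by at most $f(1-f)/\max(1,\sigma^2)$, where $\sigma^2$ is the grand canonical variance of the particle number. Both constants are optimal. As an application we obtain an explicit $1/L$ bound for fermions in a box of length $L$, at all temperatures and without linearizing the dispersion.

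## I. Introduction

The thermodynamics of the ideal Fermi gas is usually worked out in the grand canonical ensemble, where the levels are occupied *independently*. Small metal particles, nuclei and trapped atomic clouds have a *fixed* particle number, which couples all levels. The general arguments for the equivalence of the ensembles concern the thermodynamic limit and do not give the error for a particular finite system.

For *equidistant* levels the canonical problem can be solved exactly [1]. Schönhammer and Meden [2] used the fermion-boson transmutation to calculate the occupation numbers in a one-dimensional box with linearized dispersion. They found numerically that both the largest deviation from the Fermi function and the relative deviation in its tail decrease like $1/L$. Closed expressions for any number of particles in equidistant levels were given later [3,4]. For other spectra there are exact recursion relations [5], which have to be evaluated case by case.

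The strongest general results come from statistics, where the canonical ensemble is called *rejective sampling*. Let $n_i$ be the canonical occupation of level $i$, $f_i$ the Fermi function and $\sigma^2$ the grand canonical variance of the particle number. Hájek [6] found the leading term of $n_i-f_i$ for $\sigma\to\infty$, and Boistard, Lopuhaä and Ruiz-Gazen [7] sharpened the remainder. Barthelmé, Amblard and Tremblay [8] proved a relative error of order $1/N$ for correlation functions at fixed filling and $\sigma\to\infty$. Among the bounds for finite systems, Bertail and Clémençon [9] obtained $|n_i-f_i|\le 6f_i(1-n_i)/\sigma^2$ when $\sigma$ is not too small, and Ruetz and Schnass [10] obtained $n_i\le2f_i$. This work shows that the summed deviation remains bounded for large $\sigma$. To our knowledge its largest possible value has not been determined.

Here we find this value, with *no* assumption on the spectrum, the particle number or the temperature. We also give the optimal bounds for a single level. In particular, the factor $2$ of Ref. [10] is replaced by $4/3$, and the bound of Ref. [9] by $f_i(1-f_i)/\sigma^2$.

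Section II states the inequalities and recalls a reduction due to Hoeffding. Single levels are treated in section III, and section IV applies the result to the box. The bound on the density matrix is proved in section V, which can be read directly after section II.

## II. Noninteracting fermions with an arbitrary spectrum

We consider $N\ge1$ fermions in $K>N$ one-particle states with energies $\epsilon_i$, at inverse temperature $\beta=1/(k_BT)$. Degeneracies are allowed, so spin and spatial dimension play no role. Infinite spectra with $\sum_ie^{-\beta\epsilon_i}<\infty$ follow by a limit taken in the appendix.

In the grand canonical ensemble the occupation numbers $\hat n_i\in\{0,1\}$ are independent, with averages

$$
f_i=\frac1{e^{\beta(\epsilon_i-\mu)}+1},\qquad \sum_if_i=N. \tag{1}
$$

The second equation fixes $\mu$. Any numbers $0<f_i<1$ with an integer sum arise in this way. The variance of $\hat N=\sum_i\hat n_i$ is

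$$
\sigma^2=\sum_iv_i,\qquad v_i\equiv f_i(1-f_i). \tag{2}
$$

The canonical ensemble results from imposing $\hat N=N$,

$$
n_i\equiv\langle\hat n_i\rangle_c=\frac{\langle\hat n_i\,\delta_{\hat N,N}\rangle_{gc}}{\langle\delta_{\hat N,N}\rangle_{gc}} . \tag{3}
$$

We shall prove that

$$
\frac{f_i^2}{1-v_i}\le n_i\le\frac{f_i}{1-v_i}, \tag{4}
$$

$$
|n_i-f_i|\le\frac{v_i}{\max(1,\sigma^2)}, \tag{5}
$$

$$
\sum_i|n_i-f_i|\le\kappa\equiv\max_{x>0}\,x\left[1-\frac{I_1(x)}{I_0(x)}\right], \tag{6}
$$

and that none of these bounds can be improved by a constant factor. The appendix shows that $0.6088<\kappa<0.6091$.

To eliminate the unknown spectrum we use an argument of Hoeffding [11]. Take finitely many independent levels with occupation probabilities $p_j\in[0,1]$. Call a level *frozen* if $p_j$ is $0$ or $1$, and *active* otherwise. Let $F$ be any function of the total occupation. Then *the maximum of $\langle F\rangle$ at fixed $\sum_jp_j$ is attained at a point where all active levels have the same $p_j$.*

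To see this, choose among the maximizers one with the largest $\sum_jp_j^2$. The average is symmetric and affine in each $p_j$. At fixed $p_1+p_2$ it is therefore an affine function of $p_1p_2$. If two active levels had $p_1\ne p_2$, this product could be changed in both directions, and the function would have to be constant. Moving $p_1$ and $p_2$ apart would then give a maximizer with larger $\sum_jp_j^2$, a contradiction.

We also note that the total occupation takes every integer value between its extremes with positive probability. In particular, a mean value which is an integer has positive probability.

## III. Occupation numbers

We single out one level and drop its index. Let $P(k)$ be the grand canonical probability that the *other* levels contain $k$ particles. This distribution has mean $N-f$ and variance $s=\sigma^2-v>0$. With $\rho\equiv P(N)/P(N-1)$, Eq. (3) becomes

$$
n=\frac f{f+(1-f)\rho},\qquad n-f=\frac{v(1-\rho)}{f+(1-f)\rho}. \tag{7}
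$$

Upper bounds on $n$ thus follow from lower bounds on $\rho$. Lower bounds on $n$ need no separate proof, because exchanging particles and holes maps $(n,f,N)$ to $(1-n,1-f,K-N)$ and preserves $v$ and $\sigma^2$.

We first show that *any* system of independent levels with mean particle number $N-\varphi$, $0<\varphi<1$, obeys

$$
P(N)\ge(1-\varphi)P(N-1). \tag{8}
$$

By section II it suffices to consider $j$ frozen particles and $r$ active levels with a common probability $p$. With $k=N-j$ we have $rp=k-\varphi$, and hence $1\le k\le r$. The binomial distribution gives

$$
\frac{P(N)}{P(N-1)}=\frac{(r-k+1)p}{k(1-p)}=\frac{r-k+1}{r-k+\varphi}\;\frac{k-\varphi}k\ge1-\varphi ,
$$

which proves Eq. (8).

For $\varphi=f$ we obtain $\rho\ge1-f$. Inserted in Eq. (7), this is the upper bound in Eq. (4), and the lower bound is its particle-hole image. As $v\le1/4$, *a canonical occupation number never exceeds $4/3$ times the Fermi function.* Since $f\le1-v$, we also have $n-f\le vf/(1-v)\le v$. This settles Eq. (5) for $\sigma^2\le1$.

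For larger $\sigma$ we shift the chemical potential before using Eq. (8). Pitman [12] combined such a shift in a similar way with Darroch's rule for the most probable value. Multiplying the fugacity of the other levels by $z\ge1$ changes $\rho$ to $z\rho$. It raises their mean particle number by

$$
\sum_j\frac{v_j(z-1)}{1+f_j(z-1)}\ge s\left(1-\frac1z\right).
$$

For $0<\varphi\le f$ we can choose $z$ such that the new mean is $N-\varphi$. Then $1/z\ge1-(f-\varphi)/s$, while Eq. (8) gives $z\rho\ge1-\varphi$. Therefore

$$
\rho\ge\frac{(1-\varphi)(s-f+\varphi)}s,\qquad0\le\varphi\le f, \tag{9}
$$

where $\varphi=0$ is included by continuity.

According to Eq. (7), the desired inequality $n-f\le v/\sigma^2$ is equivalent to

$$
\rho\ge1-\frac1w,\qquad w\equiv s+1-f^2 . \tag{10}
$$

For $\sigma^2>1$ we have $s>1-v\ge1-f$, which leaves two cases. If $s\ge1+f$, we take $\varphi=0$ and find $\rho\ge1-f/s$. This implies Eq. (10), because

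$$
s-fw=(1-f)[s-f(1+f)]\ge0 .
$$

If $1-f<s<1+f$, we take $\varphi=(1+f-s)/2$, which lies between $0$ and $f$. Then

$$
\rho\ge\frac{(s+1-f)^2}{4s}\ge\frac{s+2(1-f)}4\ge\frac w4\ge1-\frac1w .
$$

This completes the proof of Eq. (5).

To see that the bounds are optimal, let the other levels be degenerate and send their number to infinity at fixed $f$ and $N$. Then $P$ becomes a Poisson distribution with $\rho=1-f/N$, so that

$$
\frac{n-f}v\to\frac f{N-v},\qquad\sigma^2\to N-f^2 . \tag{11}
$$

For $N=1$ the upper bound in Eq. (4) is reached for *every* $f$, and the lower bound is reached in the particle-hole image. For $f\to1$ the ratio of the two sides of Eq. (5) tends to $1$ if $N=1$, and to $(N-1)/N$ otherwise. The prefactor in Eq. (5) is therefore optimal both for small and for arbitrarily large $\sigma$.

## IV. Fermions in a box

For spinless fermions in a box of length $L$ the energies are $\epsilon_j=\epsilon_1j^2$ with $j\ge1$. As in Ref. [2] we set $\tau=k_BT/\Delta$, where $\Delta=\hbar v_F\pi/L=2N\epsilon_1$. At fixed density and temperature both $N$ and $\tau$ are proportional to $L$. To use Eq. (5) we need a lower bound on $\sigma^2$.

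We extend the Fermi function to real $x\ge0$,

$$
f(x)=\frac1{e^{x^2/(2N\tau)-\beta\mu}+1},\qquad v(x)=f(x)[1-f(x)].
$$

Since $-f'=xv/(N\tau)$, and since $f$ decreases,

$$
\int_0^\infty xv\,dx=N\tau f(0),\qquad\int_0^\infty x^2v\,dx=N\tau\int_0^\infty f\,dx\le N\tau(N+1).
$$

The Cauchy-Schwarz inequality then gives $\int_0^\infty v\,dx\ge\tau f(0)^2N/(N+1)$.

For $0<u<1/4$ the set where $v(x)>u$ is an interval, possibly empty. The number of positive integers in it is at least its length minus one. Integration over $u$ yields $\sigma^2\ge\int_0^\infty v\,dx-1/4$.

Finally, $f_j\le f(0)$ implies $\sigma^2\ge N[1-f(0)]$, and hence $f(0)^2\ge1-2\sigma^2/N$. Together these estimates give

$$
\sigma^2+\frac14\ge\frac{\tau(N-2\sigma^2)}{N+1}. \tag{12}
$$

With $S=\max(1,\sigma^2)$, the left side is at most $5S/4$ and the right side is at least $\tau(N-2S)/(N+1)$. Thus $1/S\le5(N+1)/(4N\tau)+2/N$, and Eq. (5) yields

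$$
|n_j-f_j|\le f_j(1-f_j)\left(\frac5{2\tau}+\frac2N\right). \tag{13}
$$

*The absolute and the relative deviations are bounded by an explicit multiple of $1/L$, for all levels and at every temperature.* Neither a linearization nor a Dirac sea has been used. For $1\ll\tau\ll N$, solving Eq. (12) for $\sigma^2$ improves the bracket to $[1+o(1)]/\tau$.

The *sum* of the deviations does not vanish with increasing $L$. The known expansion [6,7] reads

$$
n_j-f_j=v_j\left[\frac{f_j-\bar f}{\sigma^2}+O(\sigma^{-4})\right],\qquad\bar f=\frac1{\sigma^2}\sum_jv_jf_j ,
$$

uniformly in $j$. For the linearized model of Ref. [2] one has $\bar f=1/2$, and the sum tends to $\int_0^1|f-\tfrac12|\,df=1/4$. Eq. (6) therefore has the correct order of magnitude already for this model.

## V. The one-particle density matrix

We now turn to Eq. (6). The deviations $n_i-f_i$ add up to zero. Let $A$ be the set of levels with $n_i>f_i$ and $B$ its complement. Then

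$$
\sum_i|n_i-f_i|=2d,\qquad d=\langle\hat N_A\rangle_c-a,\qquad a=\sum_{i\in A}f_i .
$$

We may assume $d>0$ and have to show $d\le\kappa/2$. We first reduce the spectrum to two flat bands and then compare these with a limiting case.

By the definition of $d$, the average

$$
\big\langle(\hat N_A-a-d)\,\delta_{\hat N_A+\hat N_B,N}\big\rangle_{gc} \tag{14}
$$

vanishes. Keeping the numbers $a$ and $d$ fixed, we maximize it over the occupation probabilities in $A$ at fixed sum, and afterwards over those in $B$ at fixed sum. Section II applies to both steps. We arrive at a system in which the active levels of $A$ have one common probability, as do those of $B$, and in which the average (14) is nonnegative.

The mean particle number is still $N$, so the constraint has positive probability. Imposing it therefore raises the mean of $\hat N_A$ by some $\delta\ge d$. Both sets contain active levels, since otherwise $\delta$ would vanish.

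Let $X$ count the *holes* in the $m$ active levels of $A$, and $Y$ the *particles* in the $m'$ active levels of $B$. These are independent binomial variables, with means $y$ and $y+\nu$, say. The constraint reads $Y=X+\nu$, so $\nu$ is an integer, and

$$
\delta=y-\langle X\rangle_c=y+\nu-\langle Y\rangle_c .
$$

As $X$ and $Y$ enter symmetrically, we may assume $\nu\ge0$. With $l=m'-\nu$ we have $0<y<\min(m,l)$. The canonical weight of $X=x$, for $0\le x\le\min(m,l)$, is

$$
W_x\propto\binom mx\binom{l+\nu}{x+\nu}t^x,\qquad t=\frac{y(y+\nu)}{(m-y)(l-y)} . \tag{15}
$$

This is the noncentral hypergeometric distribution, whose first two moments obey a well known relation [13]. To derive it, we sum the recursion

$$
(x+1)(x+1+\nu)W_{x+1}=t(m-x)(l-x)W_x
$$

over $x$. The result is $\langle Q(X)\rangle_c=0$ for the polynomial

$$
Q(x)=x(x+\nu)-t(m-x)(l-x).
$$

By Eq. (15), $Q(y)=0$. Expanding $Q$ around $y$, and writing $V$ for the canonical variance of $X$, we find

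$$
(1-t)(V+\delta^2)=\big[2y+\nu+t(m+l-2y)\big]\,\delta . \tag{16}
$$

The bracket is positive, so $\delta>0$ requires $t<1$.

We now keep $m$, $l$ and $\nu$ fixed and let $y$ vary between zero and its actual value. Since $t$ increases with $y$, we have $t<1$ throughout. Eq. (16) and $X\ge0$ then imply

$$
0<\delta\le y,\qquad V\ge\delta(2y+\nu-\delta)>0. \tag{17}
$$

From Eq. (15) we read off

$$
\frac{d\langle X\rangle_c}{d\ln t}=V,\qquad\frac{d\ln t}{dy}\ge\frac1y+\frac1{y+\nu},
$$

and therefore

$$
\frac{d\delta}{dy}=1-V\frac{d\ln t}{dy}\le1-\frac{\delta(2y+\nu-\delta)(2y+\nu)}{y(y+\nu)} .
$$

The last parameter $\nu$ is removed by the identity

$$
(2y+\nu-\delta)(2y+\nu)=2(2y-\delta)(y+\nu)+\nu(\nu+\delta),
$$

whose final term is nonnegative. This leaves an inequality which contains *no trace of the spectrum*,

$$
\frac{d\delta}{dy}\le1-4\delta+\frac{2\delta^2}y . \tag{18}
$$

The corresponding equation is solved by Bessel functions. The ratio $R=I_1/I_0$ satisfies $0<R<1$ and $R'(x)=1-R/x-R^2$. For $h(y)\equiv y[1-R(2y)]$ this gives $0<h<y$ and

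$$
\frac{dh}{dy}=1-2y\big[1-R(2y)^2\big]=1-4h+\frac{2h^2}y . \tag{19}
$$

Subtracting Eq. (19) from Eq. (18), we obtain

$$
\frac d{dy}(\delta-h)\le-c(y)(\delta-h),\qquad c=4-\frac{2(\delta+h)}y\in[0,4].
$$

Hence $(\delta-h)\exp\int_0^yc$ cannot increase. It tends to zero for $y\to0$, because $|\delta-h|\le y$. We conclude that

$$
d\le\delta\le h(y)\le\kappa/2 ,
$$

*which proves Eq. (6).*

To show that $\kappa$ is optimal, take two $N$-fold degenerate levels and choose the gap such that the upper one contains $y$ particles in the grand canonical average. This is Eq. (15) with $m=l=N$ and $\nu=0$. For $N\to\infty$ at fixed $y$,

$$
\binom Nx^2\Big(\frac y{N-y}\Big)^{2x}\to\frac{y^{2x}}{(x!)^2},
$$

and for $N\ge2y$ the weights are dominated by $(2y)^{2x}/(x!)^2$. Thus $\langle X\rangle_c\to yR(2y)$ and $\sum_i|n_i-f_i|\to2h(y)$, whose maximum is $\kappa$. *The worst case is an intrinsic semiconductor with flat bands and about $0.85$ thermally excited electrons.* The same limit, a difference of two Poisson variables, is extremal for a different inequality due to Baillon, Cominetti and Vaisman [14].

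The one-particle density matrices $\gamma_c$ and $\gamma_{gc}$ are both diagonal in the energy basis. Eq. (6) therefore states that $\|\gamma_c-\gamma_{gc}\|_1\le\kappa$. Let $O$ be a one-particle observable whose one-particle spectrum lies in an interval of length $D$. Since both density matrices have trace $N$, we may subtract the midpoint of the interval and obtain

$$
|\langle O\rangle_c-\langle O\rangle_{gc}|\le\kappa D/2 . \tag{20}
$$

The mean number of particles in *any* region of space thus differs by less than $0.305$ between the ensembles. For a lattice model of any size, the *total* energies differ by less than $0.305$ times the bandwidth.

Higher correlation functions are controlled as well. For a set $J$ of $k\le N$ levels let $\hat n_J=\prod_{i\in J}\hat n_i$. Independent occupation numbers conditioned on their sum are negatively associated [15], which implies $\langle\hat n_J\rangle_c\le\prod_{i\in J}n_i$. Hence

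$$
\sum_J\Big|\langle\hat n_J\rangle_c-\prod_{i\in J}n_i\Big|\le\frac{N^k}{k!}-\binom Nk\le\binom k2\frac{N^{k-1}}{k!}.
$$

Replacing the factors $n_i$ by $f_i$ one at a time costs at most $k\kappa N^{k-1}/k!$, by Eq. (6). Altogether

$$
\frac{k!}{N^k}\sum_J\big|\langle\hat n_J\rangle_c-\langle\hat n_J\rangle_{gc}\big|\le\frac{k\kappa+k(k-1)/2}N . \tag{21}
$$

This is the rate found in Ref. [8], now with an explicit constant and without conditions on the filling or on $\sigma$.

Finally, Eq. (6) extends to a class of *correlated* occupation numbers. Assume that $g(z_1,\dots,z_K)=\langle\prod_iz_i^{\hat n_i}\rangle$ has no zero when all $\mathrm{Im}\,z_i>0$, and that $\langle\hat N\rangle=N$ is an integer. Distributions with this zero-free property are called strongly Rayleigh [16].

The polynomial $G(z)=g(z,\dots,z)$ then has only real, nonpositive zeros. It can be written as $\prod_k(1-f_k+f_kz)$ with $0<f_k\le1$, which defines an auxiliary system of independent levels with mean particle number $N$.

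Since $g$ is affine in $z_i$, we have $\mathrm{Im}(\partial_ig/g)\le0$ when all arguments lie in the upper half plane. On the diagonal $z_1=\dots=z_K=z$, the rational function $\partial_ig/g$ also vanishes at infinity. It is therefore a sum of simple poles with nonnegative residues. The sum over $i$ equals $G'/G$, so that

$$
\frac{\partial_ig}g=\sum_k\frac{a_{ik}f_k}{1-f_k+f_kz},\qquad a_{ik}\ge0,\qquad\sum_ia_{ik}=1 .
$$

Setting $z=1$ gives $\langle\hat n_i\rangle=\sum_ka_{ik}f_k$. Multiplying by $zG$ and comparing the coefficients of $z^N$ gives $\langle\hat n_i\rangle_c=\sum_ka_{ik}n_k$, where $n_k$ refers to the auxiliary system. Levels with $f_k=1$ are frozen and drop out of the difference. Hence $\sum_i|\langle\hat n_i\rangle_c-\langle\hat n_i\rangle|\le\kappa$ for this class too.

## Summary

We have compared the canonical and the grand canonical ensemble of noninteracting fermions for all spectra at once. Fixing the particle number changes the one-particle density matrix by at most $\kappa\approx0.609$ in trace norm, and a single occupation number by at most $f(1-f)/\max(1,\sigma^2)$. Both constants are optimal. The $1/L$ behaviour observed in Ref. [2] for a linearized dispersion holds as a rigorous bound for the true box spectrum at every temperature.

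We have not extended the microcanonical results of Ref. [2]. No spectrum-independent analogue of Eq. (6) exists for that ensemble. If all $N$-particle energies are distinct, the occupations at fixed energy are $0$ or $1$, and their summed deviation from the $f_i$ is at least $\sigma^2$.

## Appendix

We first extend Eqs. (4)–(6) to infinite spectra with $\sum_ie^{-\beta\epsilon_i}<\infty$. Keep the lowest $K$ levels and determine $\mu_K$ from Eq. (1). The $\mu_K$ decrease with $K$ and are bounded below by $\mu$, so the Fermi functions are dominated by a constant times $e^{-\beta\epsilon_i}$. Dominated convergence gives $\mu_K\to\mu$ and the convergence of $f_i$ and $\sigma^2$. The numerator and the denominator of $n_i$, written as sums of Boltzmann factors, increase to finite limits. Eqs. (4) and (5) therefore pass to the limit, and Eq. (6) does so by Fatou's lemma.

It remains to evaluate $\kappa=2\max h$. Differentiating Eq. (19) shows that $h''=-2h^2/y^2<0$ at any stationary point, so there is at most one. At this point $2y(1-R^2)=1$, and hence $2h=1/(1+R)$.

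The power series give $I_0(1.7)\approx1.863965$ and $I_1(1.7)\approx1.196347$, so that $R(1.7)\approx0.641829$. At $2y=1.7$ we thus have $2h\approx0.60889$ and $h'\approx0.0003>0$. Since $2h\to1/2$ for $y\to\infty$, the maximum exists and lies at $2y>1.7$.

The function $R(x)$ is the average of $\cos\theta$ with weight $e^{x\cos\theta}$, and therefore increases with $x$. It follows that

$$
0.6088<\kappa<\frac1{1+R(1.7)}<0.6091 .
$$

## References

[1] R. Denton, B. Mühlschlegel and D. J. Scalapino, "Thermodynamic properties of electrons in small metal particles," Phys. Rev. B **7**, 3589 (1973).

[2] K. Schönhammer and V. Meden, "Fermion-boson transmutation and comparison of statistical ensembles in one dimension," Am. J. Phys. **64**, 1168 (1996).

[3] K. Schönhammer, "Thermodynamics and occupation numbers of a Fermi gas in the canonical ensemble," Am. J. Phys. **68**, 1032 (2000).

[4] V. Kashcheyevs, "Exact canonical occupation numbers in a Fermi gas with finite level spacing and a q-analog of Fermi-Dirac distribution," arXiv:1110.6264.

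[5] P. Borrmann and G. Franke, "Recursion formulas for quantum statistical partition functions," J. Chem. Phys. **98**, 2484 (1993); H. Barghathi, J. Yu and A. Del Maestro, "Theory of noninteracting fermions and bosons in the canonical ensemble," Phys. Rev. Research **2**, 043206 (2020).

[6] J. Hájek, "Asymptotic theory of rejective sampling with varying probabilities from a finite population," Ann. Math. Statist. **35**, 1491 (1964).

[7] H. Boistard, H. P. Lopuhaä and A. Ruiz-Gazen, "Approximation of rejective sampling inclusion probabilities and application to high order correlations," Electron. J. Statist. **6**, 1967 (2012).

[8] S. Barthelmé, P.-O. Amblard and N. Tremblay, "Asymptotic equivalence of fixed-size and varying-size determinantal point processes," Bernoulli **25**, 3555 (2019).

[9] P. Bertail and S. Clémençon, "Sharp exponential inequalities in survey sampling: conditional Poisson sampling schemes," arXiv:1610.03776, Lemma 6.

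[10] S. Ruetz and K. Schnass, "Bounds for matrices of inclusion probabilities in rejective sampling," arXiv:2212.09391.

[11] W. Hoeffding, "On the distribution of the number of successes in independent trials," Ann. Math. Statist. **27**, 713 (1956).

[12] J. Pitman, "Probabilistic bounds on the coefficients of polynomials with only real zeros," J. Combin. Theory A **77**, 279 (1997); J. N. Darroch, "On the distribution of the number of successes in independent trials," Ann. Math. Statist. **35**, 1317 (1964).

[13] W. L. Harkness, "Properties of the extended hypergeometric distribution," Ann. Math. Statist. **36**, 938 (1965).

[14] J.-B. Baillon, R. Cominetti and J. Vaisman, "A sharp uniform bound for the distribution of sums of Bernoulli trials," Combin. Probab. Comput. **25**, 352 (2016).

[15] K. Joag-Dev and F. Proschan, "Negative association of random variables, with applications," Ann. Statist. **11**, 286 (1983).

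[16] J. Borcea, P. Brändén and T. M. Liggett, "Negative dependence and the geometry of polynomials," J. Amer. Math. Soc. **22**, 521 (2009).
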